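\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dM}{\mathrm{d}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

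\title[Quantization of $\calo$-operators and dendriform formality]{Quantization of $\calo$-operators, pre-Poisson algebras and the failure of dendriform formality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
$\calo$-operators split commutative, associative and Poisson algebras into Zinbiel, dendriform and pre-Poisson algebras. This paper shows that Kontsevich's quantization and formality theorems do not survive the splitting. The dendriform cohomology of a free Zinbiel algebra is computed, and every pre-Poisson structure on such an algebra is quantized through third order. In every finite rank at least nine, there is an explicit pre-Poisson structure with no quantization at fourth order, so the controlling differential graded Lie algebra is not formal. The examples are linear structures attached to pre-Lie algebras, and the obstruction is a trace of the cubic Casimir element. As an application, a pre-Lie structure on $\gl_n$, $n\ge3$, is shown to be quantizable if and only if it comes from a brace algebra, and if and only if it is associative.
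\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}
This paper studies the deformation quantization problem for $\calo$-operators and for the pre-Poisson algebras that they induce.

\subsection{Background and motivation}

An $\calo$-operator, or relative Rota-Baxter operator, is an operator form of the classical Yang-Baxter equation~\cite{Ku}. It splits each operation of an algebra into two. In this way Lie algebras give pre-Lie algebras, associative algebras give dendriform algebras~\cite{Lo}, commutative algebras give Zinbiel algebras, and Poisson algebras give pre-Poisson algebras~\cite{Ag}.

Tang, Bai, Guo and Sheng~\cite{TBGS} began the homotopy theory of these operators by describing them, and the structures that they induce, as Maurer-Cartan elements of differential graded Lie algebras (dgLa's for short). The controlling algebras and minimal models have since been found for Rota-Baxter associative algebras~\cite{WZ}, for relative and ordinary Rota-Baxter Lie algebras~\cite{CWZ,LST} and for post-Lie algebras~\cite{LST2}. For dendriform algebras see~\cite{Das,LV}.

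Once a controlling dgLa is known, the next question is its homotopy type. For associative algebras the central result is Kontsevich's formality theorem~\cite{Ko}: the Hochschild dgLa of a finitely generated free commutative algebra is $L_\infty$-quasi-isomorphic to its cohomology. Consequently every Poisson structure on such an algebra can be quantized.

The passage to the classical limit is compatible with splitting. Aguiar~\cite{Ag} proved that the classical limit of a dendriform deformation of a Zinbiel algebra is a pre-Poisson algebra. This was extended to tridendriform algebras by Ospel, Panaite and Vanhaecke~\cite{OPV}, and to $\calo$-operators by Chen, Bai and Guo~\cite{CBG}, who also constructed explicit deformations from derivations. We are concerned with the converse, which is the dashed arrow in the diagram
\begin{equation}\label{eq:diag}
\vcenter{\xymatrix{
\text{Poisson} \ar^{\text{quantization}}[rrr] \ar_{\text{splitting}}[d] &&& \text{associative} \ar^{\text{splitting}}[d]\\
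\text{pre-Poisson} \ar@{-->}^{\text{quantization}}[rrr] &&& \text{dendriform}.
}}
\end{equation}
Some smoothness has to be assumed, since singular Poisson algebras need not be quantizable~\cite{Ma}. The analogue of Kontsevich's hypothesis is that the Zinbiel algebra is free on finitely many generators. So we ask whether every pre-Poisson structure on such an algebra can be quantized, and whether its dendriform dgLa is formal. To our knowledge neither question has been answered before. We show that both answers are negative.

\subsection{Approach of the paper}

The simplest Poisson structures are the linear ones. They come from Lie algebras and are quantized by the Poincar\'e-Birkhoff-Witt theorem. In the same way, a pre-Lie algebra $V$ defines a linear pre-Poisson structure on the free Zinbiel algebra $Z(V)$. We show that the dashed arrow in~\eqref{eq:diag} fails already for these structures.

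The difficulty is that a quantization need not respect any grading, symmetry or coproduct. At each order in $\hbar$ it may be changed by a cocycle from an infinite-dimensional space, and the obstruction at fourth order depends quadratically on the choice made at second order.

We deal with all these choices at once by taking traces. A quantization of $Z(V)$ is a bimodule over its own associative algebra, and the two fibres of this bimodule are representations on $V$ and on $V^*$. For the pre-Lie algebras that we consider, a certain sum of Poisson brackets equals the cubic invariant of $\sln_n$. We lift this relation to the quantization and take its traces in both fibres. A positivity argument on the compact form of $\gl_n$ shows that the unknown corrections contribute only a linear and a quadratic term. The quadratic term cancels between the two fibres. What remains is a condition on $V$ alone, and it fails in explicit examples.

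Several earlier obstructions are related to ours. Willwacher~\cite{W1} gave a zero of a Poisson structure whose point module does not deform over the Kontsevich star product. Alm~\cite{Alm} extended Kontsevich's morphism to the cup product, and found that this requires a homotopically nontrivial deformation on the side of polyvector fields. His result suggested to us that bimodules could be obstructed. Our cubic relation has the same shape as the defining relation of Drinfeld's Yangian~\cite{Dr}. Recently Khan~\cite{Kh} disproved formality for vertex algebra cochains, also by an obstruction at fourth order. Finally, universal quantization formulas require graphs with wheels~\cite{Di,W2}, which is a problem for polynomial algebras in infinitely many variables, such as the commutative algebra underlying $Z(V)$. This is not the source of our obstruction. In our basic examples the underlying Poisson algebra can be quantized, and only its splitting cannot.

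\subsection{Outline of the paper}

In Section~\ref{sec:def}, we recall the dgLa that controls dendriform deformations and compute its cohomology for a free Zinbiel algebra (Theorem~\ref{thm:hkr}). We deduce that every pre-Poisson structure on a free Zinbiel algebra has a quantization modulo $\hbar^4$ (Theorem~\ref{thm:third}).

In Section~\ref{sec:lin}, we introduce linear pre-Poisson algebras. They can be quantized to all orders when the pre-Lie algebra comes from a brace algebra, in particular when it is associative or Novikov (Proposition~\ref{pro:brace}).

In Section~\ref{sec:obs}, we prove the trace identity that a quantization modulo $\hbar^5$ imposes (Theorem~\ref{thm:trace}).

Section~\ref{sec:main} contains the main results. Quantization and formality fail in every finite rank at least nine (Theorem~\ref{thm:main}). This gives $\calo$-operators on polynomial Poisson algebras with no quantization of any weight (Corollary~\ref{cor:oop}). We then determine all quantizable pre-Lie structures on $\gl_n$, $n\ge3$ (Theorem~\ref{thm:gln}). For these algebras this also settles the problem, raised in~\cite{LMZ}, of deciding whether a pre-Lie algebra comes from a brace algebra.

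\medskip
\noindent
{\bf Notation.} The ground field $\bk$ is algebraically closed of characteristic zero. Pre-Lie algebras are left pre-Lie algebras, with $L_xy=x\cdot y$ and sub-adjacent bracket $[x,y]=x\cdot y-y\cdot x$. Elements of $T(V)=\oplus_{p\ge0}V^{\otimes p}$ are written as words, $1$ is the empty word, and $\sh$ is the shuffle product.

\section{Dendriform deformations of free Zinbiel algebras}\label{sec:def}
In this section, we express the quantization problem in terms of Maurer-Cartan elements and solve it through third order.

\subsection{Pre-Poisson algebras and Maurer-Cartan elements}

\begin{defi}{\rm (\cite{Lo})}
A {\bf dendriform algebra} is a vector space with two products $\prec,\succ$ such that, for $a*b:=a\prec b+a\succ b$,
\begin{equation}\label{eq:dend}
\begin{gathered}
(a\prec b)\prec c=a\prec(b*c),\qquad (a\succ b)\prec c=a\succ(b\prec c),\\
(a*b)\succ c=a\succ(b\succ c).
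\end{gathered}
\end{equation}
It is a {\bf Zinbiel algebra} if $a\succ b=b\prec a$.
\end{defi}

The product $*$ is associative, and \eqref{eq:dend} says that $\succ$ and $\prec$ define a bimodule over it.

\begin{defi}{\rm (\cite{Ag})}
A {\bf pre-Poisson algebra} is a Zinbiel algebra $Z$ with a pre-Lie product $\circ$ such that, for $\{a,b\}:=a\circ b-b\circ a$,
\begin{eqnarray}
\label{eq:pp1}\{a,b\}\succ c&=&a\circ(b\succ c)-b\succ(a\circ c),\\
\label{eq:pp2}(a*b)\circ c&=&a\succ(b\circ c)+b\succ(a\circ c).
\end{eqnarray}
\end{defi}

\begin{defi}
A {\bf quantization modulo $\hbar^N$} of a pre-Poisson algebra $Z$ is a dendriform structure over $\bk[\hbar]/(\hbar^N)$ on $Z[\hbar]/(\hbar^N)$ which reduces to that of $Z$ modulo $\hbar$ and satisfies
\begin{equation}\label{eq:limit}
a\succ b-b\prec a\equiv\hbar\,a\circ b\pmod{\hbar^2},\quad\forall a,b\in Z.
\end{equation}
A {\bf quantization} is defined in the same way on $Z[[\hbar]]$.
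\end{defi}

The free Zinbiel algebra on a vector space $V$ is
$$
Z(V)=\oplus_{p\ge1}V^{\otimes p},\qquad a\succ(vy)=(a\sh v)y,\quad\forall a\in Z(V),~v\in T(V),~y\in V.
$$
Its product $*$ is $\sh$. The algebra $A=(T(V),\sh)$ is the polynomial algebra on any graded complement $W$ of $Z(V)\sh Z(V)$ in $Z(V)$, see~\cite{Re}. As an $A$-module via $\succ$, the space $Z(V)=A\otimes V$ is free.

We recall the controlling dgLa from~\cite{Das}. For a vector space $Z$ and $n\ge1$, let $C^n(Z):=\Hom(Z^{\otimes n},Z)^{\oplus n}$, placed in degree $n-1$. For $f=(f_1,\cdots,f_n)$, we say that the $r$-th argument of $f_r$ is {\bf marked}, and we set $\bar f=\sum_rf_r$. For $f\in C^m(Z)$, $g\in C^n(Z)$ and $1\le i\le m$, define
$$
(f\bullet_ig)_r(a_1,\cdots,a_{m+n-1})=
\begin{cases}
f_r(\cdots,\bar g(a_i,\cdots,a_{i+n-1}),\cdots),& r<i,\\
f_i(\cdots,g_{r-i+1}(a_i,\cdots,a_{i+n-1}),\cdots),& i\le r<i+n,\\
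f_{r-n+1}(\cdots,\bar g(a_i,\cdots,a_{i+n-1}),\cdots),& r\ge i+n,
\end{cases}
$$
and
$$
f\bullet g:=\sum_{i=1}^m(-1)^{(i-1)(n-1)}f\bullet_ig,\qquad [f,g]_G:=f\bullet g-(-1)^{(m-1)(n-1)}g\bullet f.
$$
Then $(C^*(Z),[\cdot,\cdot]_G)$ is a graded Lie algebra. For $\mu=(\prec,\succ)\in C^2(Z)$, the three components of the equation $\mu\bullet\mu=0$ are the identities~\eqref{eq:dend}. A dendriform structure $\mu$ therefore gives a dgLa $(C^*(Z),[\cdot,\cdot]_G,\dM)$ with $\dM=[\mu,\cdot]_G$. Explicitly,
\begin{equation}\label{eq:diff}
(-1)^{n-1}\dM f=\mu\bullet_2f+\sum_{i=1}^n(-1)^if\bullet_i\mu+(-1)^{n+1}\mu\bullet_1f,\quad\forall f\in C^n(Z).
\end{equation}
The deformations of $\mu$ correspond to the Maurer-Cartan elements of $\hbar C^*(Z)[[\hbar]]$. We write $H^n(Z)$ for the cohomology at $C^n(Z)$. A dgLa is {\bf formal} if it is $L_\infty$-quasi-isomorphic to its cohomology graded Lie algebra.

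\subsection{Cohomology and quantization through third order}

For $f\in C^n(Z)$, define
$$
(\Alt f)(a_1,\cdots,a_{n-1};a_n):=\sum_{\sigma\in\mathbb S_n}(-1)^\sigma f_{\sigma^{-1}(n)}(a_{\sigma(1)},\cdots,a_{\sigma(n)}).
$$
Thus $a_n$ is the marked argument in every term. The following is a dendriform version of the Hochschild-Kostant-Rosenberg theorem.

\begin{thm}\label{thm:hkr}
Let $Z=Z(V)$. Then $\Alt\circ\,\dM=0$, and $\Alt$ induces isomorphisms
$$
H^n(Z)\cong\Hom(\wedge^{n-1}W\otimes V,Z),\quad\forall n\ge1.
$$
\end{thm}

\begin{proof}
Apply $\Alt$ to~\eqref{eq:diff}. Since $a*b=b*a$ and $a\succ b=b\prec a$, the terms of $\Alt(f\bullet_i\mu)$ cancel in pairs under the transposition of the $i$-th and $(i+1)$-th arguments. For the same reason, a cyclic permutation of the $n+1$ arguments gives $\Alt(\mu\bullet_2f)=(-1)^n\Alt(\mu\bullet_1f)$. Hence $\Alt$ is a chain map from $C^*(Z)$ to $\Hom(\wedge^{*-1}W\otimes V,Z)$ with the zero differential.

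Filter both complexes by letting $F^p$ consist of the maps that vanish on tuples of total length less than $p$. These filtrations are complete, so it suffices to show that $\Alt$ is a quasi-isomorphism on the associated graded complexes. The first and last terms of~\eqref{eq:diff} map $F^p$ into $F^{p+1}$. The remaining terms are the transpose of the differential of the two-sided normalized bar complex
$$
\mathcal B_n=\oplus_{r=1}^n\,Z^{\otimes(r-1)}\otimes M\otimes Z^{\otimes(n-r)},
$$
where $M=Z$ is regarded as an $A$-bimodule. On the associated graded complexes, $\Alt$ is the transpose of the antisymmetrization $\iota:\wedge^{*-1}W\otimes V\to\mathcal B_*$. So we have to show that $\iota$ is a quasi-isomorphism.

The right $A$-module $M$ is free on $V$, and $Z$ acts by zero on $M\otimes_A\bk=V$ from the left. Filtering by $r$, we see that the projection onto the summand $r=n$, followed by $M\to V$, is a quasi-isomorphism from $\mathcal B_*$ to $Z^{\otimes(*-1)}\otimes V$. Here $Z^{\otimes *}$ is the normalized bar complex of $A$. The composite of this projection with $\iota$ is the usual antisymmetrization $\wedge^*W\to Z^{\otimes *}$ tensored with $V$. It is a quasi-isomorphism because $A$ is the polynomial algebra on $W$.
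\end{proof}

For Poisson structures on polynomial algebras, quantization through third order is known from~\cite{PV}. We obtain the dendriform version by the usual parity argument for star products.

\begin{thm}\label{thm:third}
Every pre-Poisson structure on $Z=Z(V)$ has a quantization modulo $\hbar^4$. It has a quantization if $\dim V=1$, or if the dgLa $C^*(Z)$ is formal.
\end{thm}

\begin{proof}
The formula
$$
(\tau f)_r(a_1,\cdots,a_n)=(-1)^{\frac{(n-1)(n-2)}2}f_{n+1-r}(a_n,\cdots,a_1)
$$
defines an involution which preserves $\bullet$ and fixes $\mu$. On $C^n(Z)$ we have $\Alt\circ\,\tau=(-1)^{n-1}\Alt$.

Define $\mu^{(1)}=(\prec_1,\succ_1)$ by $a\succ_1b=-b\prec_1a=\frac12a\circ b$. Then $\tau\mu^{(1)}=-\mu^{(1)}$ and $(\Alt\mu^{(1)})(a;b)=a\circ b$. We have
\begin{eqnarray*}
2(\dM\mu^{(1)})_2(a,b,c)&=&c\succ(a\circ b)-c\circ(a\succ b)-a\circ(c\succ b)+a\succ(c\circ b),\\
2(\dM\mu^{(1)})_3(a,b,c)&=&\{a,b\}\succ c+(a*b)\circ c-a\circ(b\succ c)-a\succ(b\circ c).
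\end{eqnarray*}
Both vanish by~\eqref{eq:pp1} and~\eqref{eq:pp2}. Applying $\tau$ shows that the first component also vanishes, so $\mu^{(1)}$ is a cocycle. Expanding the six permutations gives
$$
\Alt(\mu^{(1)}\bullet\mu^{(1)})(a,b;c)=\{a,b\}\circ c-a\circ(b\circ c)+b\circ(a\circ c)=0.
$$
By Theorem~\ref{thm:hkr}, there is $\mu^{(2)}$ with $\dM\mu^{(2)}+\mu^{(1)}\bullet\mu^{(1)}=0$. After averaging, we may assume that $\tau\mu^{(2)}=\mu^{(2)}$. The cocycle $[\mu^{(1)},\mu^{(2)}]_G\in C^3(Z)$ then changes sign under $\tau$, so it is killed by $\Alt$. Hence it equals $-\dM\mu^{(3)}$ for some $\mu^{(3)}$, and $\mu+\sum_{i=1}^3\hbar^i\mu^{(i)}$ is a quantization modulo $\hbar^4$.

If $\dim V=1$, then $W=V$ and $H^3(Z)=0$, so there are no further obstructions. If $C^*(Z)$ is formal, choose an $L_\infty$-quasi-isomorphism $H^*(Z)\to C^*(Z)$ that induces the identity on cohomology. We have shown that $\hbar$ times the class of $\mu^{(1)}$ is a Maurer-Cartan element of $\hbar H^*(Z)[[\hbar]]$. Its image is a deformation whose first order term is cohomologous to $\mu^{(1)}$. Since $\Alt\circ\,\dM=0$, this deformation satisfies~\eqref{eq:limit}.
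\end{proof}

\section{Linear pre-Poisson algebras and brace algebras}\label{sec:lin}
In this section, we attach a pre-Poisson structure on $Z(V)$ to a pre-Lie algebra $V$, and give a sufficient condition for it to have a quantization.

Suppose that $V$ is equipped with a linear map $V\otimes T(V)\to V$, $y\otimes a\mapsto y\br a$, such that $y\br1=y$. Define a product on $T(V)$ by
\begin{equation}\label{eq:star}
(x_1\cdots x_k)*b:=\sum_{b=b_0b_1\cdots b_{2k}}b_0\;x_1\br{b_1}\;b_2\cdots x_k\br{b_{2k-1}}\;b_{2k},
\end{equation}
where the sum is over all ways to cut the word $b$ into possibly empty subwords.

\begin{defi}{\rm (\cite{GV})}
The space $V$ is a {\bf brace algebra} if $y\br a\br b=y\br{a*b}$ for all $y\in V$ and $a,b\in T(V)$. A pre-Lie algebra $(V,\cdot)$ {\bf comes from a brace algebra} if there is a brace algebra structure on $V$ with $y\br x=-x\cdot y$ for all $x,y\in V$.
\end{defi}

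By~\cite{Ch,Ro}, for a brace algebra $V$ the space $\oplus_{p\ge1}V^{\otimes p}$ is a dendriform algebra with associative product~\eqref{eq:star} and
\begin{equation}\label{eq:bracedend}
a\succ(vy)=(a*v)y,\qquad (vy)\prec a=\sum_{a=a'a''}(v*a')\,y\br{a''}.
\end{equation}
The brace identity is preserved if $y\br{x_1\cdots x_k}$ is multiplied by $\hbar^k$. So \eqref{eq:bracedend} gives a deformation of $Z(V)$, in which
\begin{equation}\label{eq:firstorder}
(ux)*(vy)\equiv(ux*v)y+(u*vy)x+\hbar\,(u*v)\,x\br y\pmod{\hbar^2}
\end{equation}
for $u,v\in T(V)$ and $x,y\in V$. An associative algebra comes from a brace algebra, with $y\br{x_1\cdots x_k}=0$ for $k\ge2$. In this case $*$ is a quasi-shuffle product.

\begin{lem}\label{lem:poisson}
Let $\g$ be a Lie algebra. There is a Poisson bracket on $(T(\g),\sh)$ determined by $\{1,a\}=\{a,1\}=0$ and
\begin{equation}\label{eq:bracket}
\{ux,vy\}=\{ux,v\}y+\{u,vy\}x+(u\sh v)[x,y],\quad\forall u,v\in T(\g),~x,y\in\g.
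\end{equation}
\end{lem}

\begin{proof}
If $\g$ is an associative algebra, then by~\eqref{eq:firstorder} this bracket is the classical limit of the above deformation of $\sh$. In general, $T(\g)$ is a subspace of $T(U(\g))$ which is closed under $\sh$ and under the bracket.
\end{proof}

For $x\in\g$, the operator $\{x,\cdot\}$ is the adjoint action of $x$ on $T(\g)$.

\begin{pro}\label{pro:linear}
Let $V$ be a pre-Lie algebra, and let $\{\cdot,\cdot\}$ be the bracket~\eqref{eq:bracket} of its sub-adjacent Lie algebra. Then
\begin{equation}\label{eq:linear}
(ux)\circ(vy):=\{ux,v\}y+(u\sh v)(x\cdot y),\quad\forall u,v\in T(V),~x,y\in V,
\end{equation}
is a pre-Poisson structure on $Z(V)$ with commutator $\{\cdot,\cdot\}$.
\end{pro}

\begin{proof}
The commutator is $\{\cdot,\cdot\}$ by~\eqref{eq:bracket}. Choose a basis $x_i$ of $V$, and write $a=\sum_i(\partial_ia)x_i$ for $a\in Z(V)$. With $\partial_i1=0$, each $\partial_i$ is a derivation of $\sh$. On $Z(V)=A\otimes V$, the operator $a\circ(\cdot)$ is
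$$
\nabla_a=\{a,\cdot\}\otimes\Id+\sum_i\partial_ia\otimes L_{x_i},
$$
where $\partial_ia$ acts by the shuffle product. Thus \eqref{eq:pp1} and \eqref{eq:pp2} follow from the Leibniz rule. Equation~\eqref{eq:bracket} says that
$$
\sum_i\partial_i\{a,b\}\otimes x_i=\sum_i\big(\{a,\partial_ib\}+\{\partial_ia,b\}\big)\otimes x_i+\sum_{i,j}(\partial_ia\sh\partial_jb)\otimes[x_i,x_j].
$$
Since $L$ is a representation, this gives $\nabla_{\{a,b\}}=[\nabla_a,\nabla_b]$, which is the pre-Lie identity.
\end{proof}

We call $(Z(V),\circ)$ the {\bf linear pre-Poisson algebra} of $V$. Recall that a {\bf Novikov algebra} is a pre-Lie algebra in which $(x\cdot y)\cdot z=(x\cdot z)\cdot y$.

\begin{pro}\label{pro:brace}
If a pre-Lie algebra comes from a brace algebra, then its linear pre-Poisson algebra has a quantization. This applies to all associative algebras and to all Novikov algebras.
\end{pro}

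\begin{proof}
In the deformation given by~\eqref{eq:bracedend}, we have modulo $\hbar^2$
$$
(ux)\succ(vy)-(vy)\prec(ux)\equiv(ux*v-v*ux)y-\hbar\,(v\sh u)\,y\br x\equiv\hbar\,(ux)\circ(vy),
$$
where the last step uses~\eqref{eq:firstorder}. So this deformation is a quantization.

It remains to treat a Novikov algebra $V$. By~\cite{BCZ}, it embeds in a commutative algebra with a derivation $\partial$ so that $x\cdot y=x\,\partial y$. Using the product of this algebra on the right hand side, set
$$
y\br{x_1\cdots x_k}:=\frac{(-1)^k}{k!}\,x_1\cdots x_k\,\partial^ky.
$$
Expanding $x_1\cdot(x_2\cdots x_k\,\partial^{k-1}y)$ shows, by induction on $k$, that these elements lie in $V$. For $a=x_1\cdots x_k$ and $b=z_1\cdots z_l$, both sides of the brace identity are equal to
$$
(-1)^{k+l}\,z_1\cdots z_l\sum_{j_0+\cdots+j_k=l}\frac{\partial^{k+j_0}y}{k!\,j_0!}\,\prod_{i=1}^k\frac{\partial^{j_i}x_i}{j_i!}.
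$$
For the left hand side this is the Leibniz rule. For the right hand side, note that there are $\binom{k+j_0}{k}$ choices of lengths of $b_0,b_2,\cdots,b_{2k}$ with sum $j_0$.
\end{proof}

\section{An obstruction at fourth order}\label{sec:obs}
In this section, we derive a necessary condition for a linear pre-Poisson algebra to have a quantization modulo $\hbar^5$. We first prove two facts about the bracket~\eqref{eq:bracket}, and then lift them to a quantization.

Throughout, $n\ge3$, $\s=\sln_n$, and $I\in\gl_n$ is the identity matrix. Let $e_i$ be a basis of $\s$ which is orthonormal for the trace form, and set
$$
d_{ijk}:=\tr(e_ie_je_k)+\tr(e_ie_ke_j),\qquad C:=\sum_{i,j,k}d_{ijk}\,e_ie_je_k\in U(\s).
$$
The tensor $d_{ijk}$ is symmetric and invariant, and $C$ is the cubic Casimir element. It acts on the standard module $\bk^n$ by the scalar
$$
c_n=\frac1{2n}\sum_{i,j,k}d_{ijk}^2=\frac{(n^2-1)(n^2-4)}{n^2}\neq0,
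$$
and on the dual module by $-c_n$.

\begin{defi}
A finite-dimensional pre-Lie algebra $V$ is {\bf of type $\gl_n$} if its sub-adjacent Lie algebra is $\gl_n\ltimes U$, where $U$ is a possibly zero ideal such that $L(U)=0$ and $\ad_I$ acts on $U$ by a nonzero scalar.
\end{defi}

For such an algebra, $L_I$ commutes with $L(V)=L(\gl_n)$, and $[L(V),L(V)]\subset L(\s)$.

\subsection{Two properties of the Poisson bracket}

Let $K\subset\s\otimes\s$ be the $\s$-module of skew-symmetric tensors that are killed by the Lie bracket. We regard its elements as combinations of words of length two.

\begin{lem}\label{lem:cubic}
There are finitely many $r_\alpha,s_\alpha\in K$ such that
$$
\sum_\alpha\{r_\alpha,s_\alpha\}=-\frac n3\sum_{i,j,k}d_{ijk}\,e_i\sh e_j\sh e_k.
$$
\end{lem}

\begin{proof}
Identify $\s$ with $\s^*$ by the trace form, and let $\xi\in\s^{\otimes4}$ be the tensor
$$
\xi(x_1,x_2,x_3,x_4)=\tr(x_1x_3x_2x_4)-\tr(x_1x_4x_2x_3).
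$$
It changes sign under each of the permutations $(12)$, $(34)$ and $(13)(24)$. We write $\xi=a\otimes b\otimes u\otimes v$, with summation understood.

For $x\in\s$ and $y\in\gl_n$, the matrix identity $\sum_ie_iye_i=\tr(y)I-\frac1ny$ gives
$$
\sum_ie_iy[x,e_i]=\tr(xy)I-\tr(y)x,\qquad\sum_i[x,e_i]e_i=-\sum_ie_i[x,e_i]=nx.
$$
Therefore, for $x,y,z\in\s$,
\begin{align*}
([a,b]\otimes u\otimes v)(x,y,z)&=\sum_i\xi(e_i,[x,e_i],y,z)=0,\\
([a,u]\otimes b\otimes v)(x,y,z)&=\sum_i\xi(e_i,y,[x,e_i],z)=-n\big(\tr(xyz)+\tr(xzy)\big).
\end{align*}
By the first equation and the symmetries of $\xi$, we can write $\xi=\sum_\alpha r_\alpha\otimes s_\alpha\in K\otimes K$. By the second, the element $\Phi:=[a,u]bv$ of $T(\s)$ is the symmetric tensor
$$
\Phi=-n\sum_{i,j,k}d_{ijk}\,e_i\otimes e_j\otimes e_k=-\frac n6\sum_{i,j,k}d_{ijk}\,e_i\sh e_j\sh e_k.
$$
Finally, \eqref{eq:bracket} gives
$$
\{ab,uv\}=[a,u]bv+a[b,u]v+[a,u]vb+u[a,v]b+au[b,v]+ua[b,v].
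$$
Since $\xi$ is skew-symmetric in $a,b$ and in $u,v$, and $\Phi$ is symmetric, the six terms equal $\Phi,-\Phi,\Phi,-\Phi,\Phi,\Phi$. Their sum is $2\Phi$.
\end{proof}

The next lemma will control the corrections of lower order in a quantization.

\begin{lem}\label{lem:span}
Let $V$ be of type $\gl_n$ and $Z=Z(V)$. Then
$$
Z=\bk I+\{Z,Z\}+Z\sh Z.
$$
\end{lem}

\begin{proof}
Use a basis of $V$ adapted to $\gl_n\oplus U$. A word that contains a letter from $U$ is an eigenvector of $\{I,\cdot\}$ with nonzero eigenvalue. Also $\s=\{\s,\s\}$. So it suffices to prove the following: if $p\ge2$ and $\ell$ is a linear form on $\gl_n^{\otimes p}$ which vanishes on all brackets and on all shuffles of nonempty words in $T(\gl_n)$, then $\ell=0$.

Let $\beta:\gl_n\otimes\gl_n\to\gl_n$ be the Lie bracket, let $\beta_i$ be $\beta$ applied to the $i$-th and $(i+1)$-th letters of a word, and set $\Theta=\sum_i\beta_i$. There are no signs in this sum.

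We first show that $\ell\circ\Theta=0$. Regard $\ell$ as an element of the graded dual $T(\gl_n^*)$. Let $m$ be the concatenation product on this space, and let $\Delta$ and $\delta$ be the transposes of $\sh$ and $\{\cdot,\cdot\}$. By assumption $\delta(\ell)=0$ and $\ell$ is primitive. Hence $\ell$ is a Lie element~\cite{Re}. Equation~\eqref{eq:bracket} says that
$$
\delta(fg)=\delta(f)\Delta(g)+\Delta(f)\delta(g)
$$
when $g\in\gl_n^*$, and by induction this holds for all $g$. If $f$ is primitive, then $m[\Delta(f),X]=[f,m(X)]$ for every $X\in T(\gl_n^*)^{\otimes2}$. Thus, for Lie elements $f$ and $g$,
$$
m\delta([f,g])=[m\delta(f),g]+[f,m\delta(g)].
$$
The transpose $\Theta^t$ is a derivation of $T(\gl_n^*)$ which agrees with $m\delta$ on $\gl_n^*$. So the two maps agree on Lie elements, and $\Theta^t(\ell)=m\delta(\ell)=0$.

We next show that the kernel of $\Theta^t$ in degree $p$ is spanned by $\tr^{\otimes p}$. This form lies in the kernel. Since $\Theta$ is defined over $\mathbb Q$, we may compute the dimension of the kernel on the real form $\mathfrak u(n)=\su(n)\oplus\mathfrak z$, where $\mathfrak z$ is the center. Use the inner product $(x,y)=-\tr(xy)$, and denote adjoints by $\dagger$. Let $\Omega$ be the symmetric operator on $\mathfrak u(n)^{\otimes2}$ given by
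$$
(\Omega(x\otimes y),z\otimes w)=([x,z],[y,w]).
$$
By invariance of the inner product, $\beta_{j+1}\beta_j^\dagger$ and $\beta_j\beta_{j+1}^\dagger$ are both equal to $\Omega$ acting on the factors $j,j+1$. Moreover, $\beta_i\beta_j^\dagger=\beta_j^\dagger\beta_{i-1}$ if $i\ge j+2$, and $\beta_i\beta_j^\dagger=\beta_{j-1}^\dagger\beta_i$ if $i\le j-2$. Summing over $i$ and $j$, we obtain on $\mathfrak u(n)^{\otimes p}$
\begin{equation}\label{eq:laplace}
\Theta\Theta^\dagger=\Theta^\dagger\Theta+P,\qquad P:=\sum_{j=1}^p(\beta\beta^\dagger)_j+\sum_{j=1}^{p-1}(2\Omega-\beta^\dagger\beta)_{j,j+1}.
\end{equation}

The operator $\beta\beta^\dagger$ is the quadratic Casimir operator. It equals $2n$ on $\su(n)$ and $0$ on $\mathfrak z$. The operator $2\Omega-\beta^\dagger\beta$ vanishes if one of the two factors lies in $\mathfrak z$. By the Jacobi identity it also vanishes on $\wedge^2\su(n)$. On $S^2\su(n)$ we have $\beta=0$, and $2\Omega$ is $4n$ minus the quadratic Casimir operator. The largest eigenvalue of the latter is $4n+4$, attained on the constituent whose highest weight is twice the highest root. Hence $2\Omega-\beta^\dagger\beta\ge-4$.

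Now decompose $\mathfrak u(n)^{\otimes p}$ into tensor products of copies of $\su(n)$ and $\mathfrak z$. The operator $P$ preserves each summand. It vanishes on $\mathfrak z^{\otimes p}$, and on a summand with $q\ge1$ factors $\su(n)$ we have
$$
P\ge2nq-4(q-1)>0.
$$
By~\eqref{eq:laplace}, the kernel of $\Theta^\dagger$ is contained in the line $\mathfrak z^{\otimes p}$, as required.

Thus $\ell$ is a multiple of $\tr^{\otimes p}$. Since it vanishes on $I\sh I^{\otimes(p-1)}=p\,I^{\otimes p}$, it is zero.
\end{proof}

\subsection{The trace identity}

Let $R=\bk[\hbar]/(\hbar^5)$. Let $V$ be a finite-dimensional pre-Lie algebra, and let $D=Z\otimes R$ be a quantization modulo $\hbar^5$ of its linear pre-Poisson algebra $Z=Z(V)$. In this subsection $\prec,\succ,*$ denote the products of $D$. By~\eqref{eq:limit},
\begin{equation}\label{eq:comm}
a*b\equiv a\sh b\pmod\hbar,\qquad [a,b]_*:=a*b-b*a\equiv\hbar\{a,b\}\pmod{\hbar^2}
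\end{equation}
for $a,b\in Z$. For $a\in D$, let $\gamma(a)\in V$ be the component of length one of the reduction of $a$ modulo $\hbar$. Set $V^+=V$ and $V^-=V^*$, with the Lie algebra representations $L^+_x=L_x$ and $L^-_x=-L_x^t$.

\begin{lem}\label{lem:fibre}
There are $R$-algebra homomorphisms $\rho^\pm:(D,*)\to\End(V^\pm)\otimes R$ such that
$$
\rho^\pm(a)\equiv\hbar L^\pm_{\gamma(a)}\pmod{\hbar^2},\quad\forall a\in D.
$$
\end{lem}

\begin{proof}
The map $(V\otimes R)\oplus(V\otimes D)\to D$, $(x,y\otimes a)\mapsto x+y\prec a$, is a map of free $R$-modules which is bijective modulo $\hbar$. So it is bijective. By the first identity in~\eqref{eq:dend}, the image of $V\otimes D$ is $D\prec D$. Hence $D/(D\prec D)\cong V\otimes R$. By the other two identities, $\succ$ makes this quotient a left $(D,*)$-module, which defines $\rho^+$.

For $a\in Z$ and $y\in V$, the class of $a\succ y$ equals that of $a\succ y-y\prec a$. Modulo $\hbar^2$ this class is $\hbar\gamma(a\circ y)$, and $\gamma(a\circ y)=\gamma(a)\cdot y$ by~\eqref{eq:linear}.

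In the same way, $\prec$ makes $D/(D\succ D)\cong V\otimes R$ a right module, on which $a$ acts by $-\hbar L_{\gamma(a)}$ modulo $\hbar^2$. Its dual module gives $\rho^-$.
\end{proof}

\begin{defi}
Let $V$ be of type $\gl_n$. An operator $Q\in\End(V)$ is {\bf admissible} if one of the following conditions holds:
\begin{itemize}
\item[\rm(a)] $Q$ is the projection onto a generalized eigenspace of $L_I$ along the others;
\item[\rm(b)] $Q$ commutes with $L(\s)$, $U=0$ and $\Hom_\s(K,\End(V))=0$, where $\s$ acts on $V$ by $L$.
\end{itemize}
\end{defi}

In both cases $Q$ commutes with $L(\s)$. Since $\s=[\s,\s]$, it follows that
\begin{equation}\label{eq:trzero}
\tr(QL_x)=0,\quad\forall x\in\s.
\end{equation}

\begin{thm}\label{thm:trace}
Let $V$ be a pre-Lie algebra of type $\gl_n$ such that $\tr(Q_0L_I)\ne0$ for some admissible $Q_0$. If its linear pre-Poisson algebra has a quantization modulo $\hbar^5$, then there is $\nu\in\bk$ such that
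\begin{equation}\label{eq:anomaly}
\tr\big(Q\,L(C)\big)=\nu\,\tr(Q\,L_I)\quad\text{for all admissible }Q.
\end{equation}
\end{thm}

\begin{proof}
We first find a relation in $D$ which does not depend on $Q$. Let $C_*=\sum d_{ijk}\,e_i*e_j*e_k\in D$. By Lemma~\ref{lem:cubic} and~\eqref{eq:comm},
$$
\sum_\alpha[r_\alpha,s_\alpha]_*+\frac n3\hbar\,C_*\in\hbar^2D.
$$
Set $Z'=Z$ if $U\neq0$, and $Z'=\{a\in Z\mid\gamma(a)\in\s\}$ if $U=0$. In the second case $\{I,Z\}=0$, so in both cases $\{Z,Z\}=\{Z',Z'\}$. Every admissible $Q$ commutes with $L_{\gamma(a)}$ for $a\in Z'$. By Lemma~\ref{lem:span} and~\eqref{eq:comm},
$$
\hbar Z\subset\hbar\,\bk I+[Z',Z']_*+\hbar\,Z*Z+\hbar^2D.
$$
Applying this inclusion repeatedly, we obtain
\begin{equation}\label{eq:relation}
\sum_\alpha[r_\alpha,s_\alpha]_*+\frac n3\hbar\,C_*=\hbar^2\kappa I+\hbar\sum_i\lambda_i[u_i,v_i]_*+\hbar^2\sum_jp_j*q_j,
\end{equation}
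where the sums are finite, $\kappa=\kappa_0+\kappa_1\hbar+\cdots\in R$, $\lambda_i\in R$, $u_i,v_i\in Z'$ and $p_j,q_j\in D$.

Fix an admissible $Q$. Write $\rho=\rho^+$, and define the $R$-linear map $t:D\to R$ by $t(a)=\tr(Q\rho(a))$. For $a\in Z$, write
$$
\rho(a)=\hbar L_{\gamma(a)}+\hbar^2F(a)+\cdots.
$$
We claim that $t$ vanishes on both sums of commutators in~\eqref{eq:relation}.

For $u,v\in Z'$, the coefficients of $\hbar^2$ and $\hbar^3$ in $[\rho(u),\rho(v)]$ are sums of commutators with $L_{\gamma(u)}$ or $L_{\gamma(v)}$. These two operators commute with $Q$. Hence $t([u,v]_*)\in\hbar^4R$, and $t(\hbar[u,v]_*)=0$.

For $r,s\in K$ we have $\gamma(r)=\gamma(s)=0$, so that
$$
t([r,s]_*)=\hbar^4\tr\big(Q[F(r),F(s)]\big).
$$
For $x\in\gl_n$, we have $[x,r]_*\in\hbar\,\ad_xr+\hbar^2D$. Applying $\rho$ and taking the coefficient of $\hbar^3$ gives
\begin{equation}\label{eq:equiv}
[L_x,F(r)]-F(\ad_xr)\in L(V).
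\end{equation}
In case (a), take $x=I$. Then $[L_I,[L_I,F(r)]]=0$, so $F(r)$ preserves the generalized eigenspaces of $L_I$ and commutes with $Q$. Hence $t([r,s]_*)=0$. In case (b), \eqref{eq:equiv} says that $F$ induces an $\s$-module map $K\to\End(V)/L(V)$. This map is zero by complete reducibility. So $[F(r),F(s)]\in L(\s)$, and $t([r,s]_*)=0$ by~\eqref{eq:trzero}. This proves the claim.

Now apply $t$ to~\eqref{eq:relation}. The coefficient of $\hbar^3$ gives $\kappa_0\tr(QL_I)=0$. Taking $Q=Q_0$, we get $\kappa_0=0$. For every admissible $Q$, the coefficient of $\hbar^4$ then gives
\begin{equation}\label{eq:plus}
\frac n3\tr\big(QL(C)\big)=\kappa_1\tr(QL_I)+\sum_j\tr\big(QL_{\gamma(p_j)}L_{\gamma(q_j)}\big).
\end{equation}
The same argument applies to the same relation~\eqref{eq:relation} with $(\rho^-,Q^t)$ in place of $(\rho^+,Q)$. Since $d_{ijk}$ is symmetric, $L^-(C)=-L(C)^t$, and we obtain
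\begin{equation}\label{eq:minus}
-\frac n3\tr\big(QL(C)\big)=-\kappa_1\tr(QL_I)+\sum_j\tr\big(QL_{\gamma(q_j)}L_{\gamma(p_j)}\big).
\end{equation}
The two sums over $j$ are equal by~\eqref{eq:trzero}, because $[L(V),L(V)]\subset L(\s)$. Subtracting \eqref{eq:minus} from \eqref{eq:plus} gives \eqref{eq:anomaly} with $\nu=3\kappa_1/n$.
\end{proof}

\begin{rmk}\label{rmk:tri}
The proofs of Lemma~\ref{lem:fibre} and Theorem~\ref{thm:trace} do not use the equality $a*b=a\prec b+a\succ b$. They apply to any three products $*,\prec,\succ$ on $D$ which deform those of $Z$ and satisfy \eqref{eq:dend}, \eqref{eq:limit} and \eqref{eq:comm}, with $*$ associative.
\end{rmk}

\section{Non-formality and the classification on $\gl_n$}\label{sec:main}
In this section, we exhibit pre-Lie algebras that violate~\eqref{eq:anomaly} and draw the consequences for formality and for $\calo$-operators. We then classify the quantizable pre-Lie structures on $\gl_n$.

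\subsection{Pre-Poisson algebras and $\calo$-operators without quantization}

\begin{ex}{\rm (\cite{Ba})}\label{ex:VB}
Let $B$ be an $n\times n$ matrix with $\tr B\ne0$. The Lie algebra $\gl_n$ acts on the space of $n\times n$ matrices by
$$
\varrho(x+cI)Y=xY+c\,YB,\quad\forall x\in\s,~c\in\bk.
$$
The map $\varphi(g)=\varrho(g)I$ sends $x+cI$ to $x+cB$, so it is a bijective $1$-cocycle. Its inverse is an $\calo$-operator, and
$$
g\cdot g':=\varphi^{-1}\big(\varrho(g)\varphi(g')\big)
$$
is a pre-Lie structure on $\gl_n$ whose representation $L$ is isomorphic to $\varrho$. We denote this pre-Lie algebra by $V_B$. For $B=I$ it is the matrix algebra.
\end{ex}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $V$ be a vector space with $9\le\dim V<\infty$. Then the free Zinbiel algebra $Z(V)$ carries a linear pre-Poisson structure which has a quantization modulo $\hbar^4$ but none modulo $\hbar^5$. Consequently, the dgLa $C^*(Z(V))$ is not formal.
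\end{thm}

\begin{proof}
Take $n=3$ and $B=\mathrm{diag}(1,1,2)$. Let $U$ be a vector space of dimension $\dim V-9$. Identify $V$ with $V_B\oplus U$, and define
$$
(g+u)\cdot(g'+u'):=g\cdot g'+\tr(g)u',\quad\forall g,g'\in\gl_3,~u,u'\in U.
$$
This is a pre-Lie algebra of type $\gl_3$, and both $\ad_I$ and $L_I$ act on $U$ by $3$.

Let $Q_1$ and $Q_2$ be the projections onto the eigenspaces of $L_I$ with eigenvalues $1$ and $2$. They are admissible, and $\tr(Q_1L_I)=6\ne0$. Both eigenspaces are sums of standard $\s$-modules, so $L(C)$ acts on both by $c_3$. If there were a quantization modulo $\hbar^5$, then \eqref{eq:anomaly} would give $c_3=\nu$ for $Q_1$ and $c_3=2\nu$ for $Q_2$. This is impossible, since $c_3\ne0$. The other assertions follow from Theorem~\ref{thm:third}.
\end{proof}

A pre-Poisson algebra $Z$ gives a Poisson algebra $A=\bk\oplus Z$ and a Poisson $A$-module $M=(Z,\succ,\circ)$. The inclusion $T:M\to A$ is an $\calo$-operator for both the product and the bracket. If $M$ is given the zero product and the zero bracket, then $T$ is an $\calo$-operator of every weight $\lambda\in\bk$.

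By a {\bf quantization of $T$ of weight $\lambda$} we mean the following data (compare~\cite{CBG}):
\begin{itemize}
\item[\rm(i)] an associative deformation $A[[\hbar]]$ of $A$ with classical limit $\{\cdot,\cdot\}$;
\item[\rm(ii)] a bimodule algebra $(M[[\hbar]],\diamond)$ over it which deforms $M$, such that $am-ma\equiv\hbar\,a\circ m$ and $m\diamond m'\equiv m'\diamond m$ modulo $\hbar^2$;
\item[\rm(iii)] a $\bk[[\hbar]]$-linear map $T_\hbar\equiv T\pmod\hbar$ such that
$$
T_\hbar(m)T_\hbar(m')=T_\hbar\big(T_\hbar(m)m'+mT_\hbar(m')+\lambda\,m\diamond m'\big).
$$
\end{itemize}

\begin{cor}\label{cor:oop}
There are a polynomial Poisson algebra $A$ in countably many variables, a Poisson $A$-module $M$ which is free of rank nine, and an $\calo$-operator $T:M\to A$, such that $A$ has a deformation quantization but $T$ has no quantization of any weight.
\end{cor}

\begin{proof}
Take $Z=Z(V_B)$ with $B=\mathrm{diag}(1,1,2)$. The Poisson algebra $A=T(\gl_3)$ depends only on the sub-adjacent Lie algebra. So it is quantized by applying Proposition~\ref{pro:brace} to the matrix algebra.

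Given a quantization of $T$ of weight $\lambda$, set
$$
m\succ m'=T_\hbar(m)m',\quad m\prec m'=mT_\hbar(m'),\quad m*m'=m\prec m'+m\succ m'+\lambda\,m\diamond m'.
$$
Since $T_\hbar$ is injective, (iii) shows that $*$ is associative. The identities~\eqref{eq:dend} follow from (iii) and the bimodule axioms, while \eqref{eq:limit} and \eqref{eq:comm} follow from (ii). By Remark~\ref{rmk:tri}, equation~\eqref{eq:anomaly} holds. The proof of Theorem~\ref{thm:main} shows that this is impossible.
\end{proof}

\subsection{Classification of quantizable pre-Lie structures on $\gl_n$}

We use the following part of Baues's classification~\cite{Ba}: if $V$ is a pre-Lie algebra with sub-adjacent Lie algebra $\gl_n$, $n\ge3$, then the $\s$-module $(V,L)$ is a sum of $n$ copies of the standard module or of $n$ copies of its dual. This result was not used above.

\begin{thm}\label{thm:gln}
Let $V$ be a pre-Lie algebra with sub-adjacent Lie algebra $\gl_n$, $n\ge3$. The following statements are equivalent:
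\begin{itemize}
\item[\rm(i)] $V$ is associative;
\item[\rm(ii)] $V$ comes from a brace algebra;
\item[\rm(iii)] the linear pre-Poisson algebra of $V$ has a quantization;
\item[\rm(iv)] the linear pre-Poisson algebra of $V$ has a quantization modulo $\hbar^5$.
\end{itemize}
\end{thm}

\begin{proof}
By Section~\ref{sec:lin}, it remains to show that (iv) implies (i). Write $V=E\otimes\bk^n$, where $E$ is the standard $\s$-module or its dual. Then $L(C)=\pm c_n\Id$. By Schur's lemma, $L_I=\Id\otimes B$ for some $B\in\End(\bk^n)$. Since $I$ is central, $x\cdot I=L_Ix$ for all $x\in V$. As $V$ has no nonzero $\s$-invariant vector, this shows that $B\ne0$.

The $\s$-module $\End(V)$ is a sum of trivial and adjoint modules. The module $\wedge^2\s\cong\s\oplus K$ contains no trivial module and contains the adjoint module exactly once. Hence $\Hom_\s(K,\End(V))=0$, and $\Id\otimes q$ is admissible for every $q\in\End(\bk^n)$. Since $B\neq0$, Theorem~\ref{thm:trace} applies and gives
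$$
\pm c_n\tr(q)=\nu\tr(qB),\quad\forall q\in\End(\bk^n).
$$
Thus $\nu B=\pm c_n\Id$, so $B$ is a nonzero scalar $b$.

It follows that $e=b^{-1}I$ is a right identity of $V$, and that $L(V)=\End(E)\otimes\Id$ is closed under composition. Given $x,y\in V$, write $L_xL_y=L_z$. Evaluating at $e$ gives $z=x\cdot y$. So $V$ is associative.
\end{proof}

\begin{cor}
The natural morphism from the operad of pre-Lie algebras to the operad of brace algebras has no left inverse.
\end{cor}

\begin{proof}
With a left inverse, every pre-Lie algebra would come from a brace algebra. By Proposition~\ref{pro:brace}, this contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
By Theorem~\ref{thm:third}, the obstruction in Theorem~\ref{thm:main} occurs at the lowest possible order. We do not claim that the rank nine is optimal: the ranks $2,\cdots,8$ remain open, as does the case $n=2$ of Theorem~\ref{thm:gln}, where there is no cubic Casimir element. Our results also leave open the corresponding questions for free commutative Rota-Baxter algebras and free commutative tridendriform algebras.
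\end{rmk}

\end{document}
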